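\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\definecolor{defblue}{rgb}{0.1,0.1,0.7}
\newcommand{\defi}[1]{\textcolor{defblue}{\emph{#1}}}

\title{A short proof that the flip graph of almost-perfect matchings is Hamilton-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the matchings that cover all but one vertex of a complete graph of odd order, and we call two of them adjacent if they differ in the exchange of a single edge.
Brenner, Dallant, Kleist, Lauff, M\"utze and Sch\"urenberg recently proved that the resulting flip graph has a Hamilton path between any two of its vertices.
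We give a short and self-contained proof of their theorem.
The idea is to pass from complete graphs to complete split graphs, for which the flip graph decomposes into smaller flip graphs of the same kind that can be traversed one after the other.
\end{abstract}

\maketitle

\section{Introduction}

A matching of the complete graph~$K_n$, $n=2m+1$, is \defi{almost-perfect} if it has $m$ edges.
It then leaves exactly one vertex unmatched, which we call its \defi{hole}.
A \defi{1-flip} replaces a matching edge~$\{v,w\}$ by the edge~$\{v,h\}$, where $h$ is the hole, so that $w$ becomes the new hole.
The almost-perfect matchings are the vertices of a \defi{flip graph}, whose edges are given by the 1-flips.
A Hamilton path in this graph lists all matchings with the least possible change in each step, i.e., it is a \defi{Gray code}~\cite{Mut23}.
As reported in~\cite{BDK26}, Aichholzer, Dorfer, Rieck and Verciani asked the following in March~2026.

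\begin{question}
\label{quest:cycle}
Is there a Hamilton cycle in this flip graph for every $m\geq 1$?
\end{question}

Brenner, Dallant, Kleist, Lauff, M\"utze and Sch\"urenberg~\cite{BDK26} showed that the answer is yes.
In fact, they proved that the flip graph is \defi{Hamilton-connected}, meaning that any two distinct vertices are the ends of a Hamilton path.

\subsection{Our results}

We give a new proof of their result.

\begin{theorem}[{\cite[Thm.~3]{BDK26}}]
\label{thm:hconn}
For every $m\geq 1$, the flip graph of almost-perfect matchings of~$K_{2m+1}$ under 1-flips is Hamilton-connected.
\end{theorem}

The obvious approach is to fix a vertex~$b$, to group the matchings by the partner of~$b$, and to traverse each group by induction.
It fails because the matchings with hole~$b$ form an independent set in the flip graph.
The proof in~\cite{BDK26} gets around this by fixing two vertices and their partners, so its induction goes from~$m-2$ to~$m$.
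It orders the pairs of partners along a Hamilton path with prescribed edges in an auxiliary graph, and it picks up the remaining matchings by zigzagging through five families at a time.
Its base cases $m=2$ and~$m=3$ consist of three explicit Hamilton paths on 15~vertices and six on 105~vertices.

We return to the obvious approach, but in a larger class of base graphs.
A \defi{complete split graph} consists of a clique~$C$, an independent set~$I$, and all edges between them.
Fix a vertex $b\in C$.
The matchings in which $b$ is the hole, \emph{together with} those in which $b$ has its partner in~$C$, are exactly the matchings of the complete split graph obtained by moving~$b$ from~$C$ to~$I$.
So the troublesome matchings are absorbed into one smaller instance, and it suffices to concatenate paths (Lemma~\ref{lem:split}).
Theorem~\ref{thm:hconn} then follows by concatenating four paths.
No auxiliary graph or interleaving is needed, and the nine explicit paths are replaced by a single one on 15~vertices.

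\subsection{Related work}

Aichholzer, Br\"otzner, Perz and Schnider~\cite{ABPS25} studied 1-flips for non-crossing matchings on point sets.
For connectivity and flip distances in general base graphs, see Aichholzer et al.~\cite{ABD25} and Dorfer~\cite{Dor26}.
The paper~\cite{BDK26} also contains results on smaller, bipartite, directed and non-crossing matchings, which we do not revisit.

Fixing one part of an object and concatenating recursively constructed paths is a standard technique.
It was applied to perfect matchings by Diaconis and Holmes~\cite{DH98}, and it is used several times in~\cite{BDK26}.
If $|I|=|C|+1$, then our matchings use no edges inside~$C$, and, as observed in~\cite{BDK26}, their flip graph is the graph of permutations under star transpositions.
Gray codes for this graph are due to Ehrlich (see~\cite[Sec.~7.2.1.2]{Knu11}), Kompel'makher and Liskovets~\cite{KL75}, and Slater~\cite{Sla78}.
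The main case in the proof of Lemma~\ref{lem:split} follows the pattern of Tchuente's induction~\cite{Tch82} for this graph.
Gregor, Merino and M\"utze~\cite{GMM23} extended that induction to multiset permutations, and their conditions on the first symbol of the end vertices resemble our conditions on the hole.
What we add is the passage to complete split graphs.
None of the results mentioned here is used in our proofs.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes the notation.
We treat complete split graphs in Section~\ref{sec:split}, and we prove Theorem~\ref{thm:hconn} in Section~\ref{sec:complete}.

\section{Preliminaries}
\label{sec:prelim}

From now on, all matchings are almost-perfect.
We write $vw$ for the edge~$\{v,w\}$, and we abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ by $X+v$ and~$X-v$.
For a set~$V$ of odd size, $F(V)$ denotes the flip graph of the complete graph on~$V$.
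We identify a set of matchings with the subgraph that it induces.
The matchings that contain a fixed edge~$vw$ form a copy of~$F(V\setminus\{v,w\})$, and deleting the edge~$vw$ is an isomorphism that preserves holes.

Let $C$ and $I\neq\emptyset$ be disjoint sets such that $|C|+|I|$ is odd.
We write $F(C,I)$ for the subgraph of~$F(C\cup I)$ formed by the matchings that have no edge inside~$I$.
It is empty if $|I|>|C|+1$, and it equals~$F(C\cup I)$ if $|I|=1$.

We give each vertex $u\in I$ its own \defi{color}~$u$, and we give all vertices of~$C$ one further color~$*$.
The \defi{color of a matching} in~$F(C,I)$ is the color of its hole.
If the hole lies in~$C$, then all of~$I$ is matched into the rest of~$C$, which requires $|C|>|I|$.
Hence the color of every matching belongs to the set
\[
\Gamma(C,I)\coloneqq
\begin{cases}
I\cup\{*\} & \text{if } |C|>|I|,\\
I & \text{if } |C|<|I|.
\end{cases}
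\]

\section{Almost-perfect matchings in complete split graphs}
\label{sec:split}

In the following lemma we prescribe the first matching of a Hamilton path, but only the color of the last one.
This is weak enough to hold without any exceptions for small or bipartite flip graphs.

\begin{lemma}
\label{lem:split}
Let $M\in F(C,I)$, and let $\gamma\in\Gamma(C,I)$ be different from the color of~$M$.
Then $F(C,I)$ has a Hamilton path from~$M$ to a matching of color~$\gamma$.
\end{lemma}

\begin{proof}
We use induction on~$|C|$, for all~$I$ simultaneously.
The set $\Gamma\coloneqq\Gamma(C,I)$ has at least two elements by assumption, so one of the following three cases applies.

\medskip
{\bf Case~(a): $|\Gamma|=2$ and $|I|=2$.}
Then $|C|=1$, and $F(C,I)$ is a single edge whose two ends have the two colors.

\medskip
{\bf Case~(b): $|\Gamma|=2$ and $|I|=1$.}
Then $F(C,I)=F(C\cup I)$.
Let $t$ be a vertex of color~$\gamma$.
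It is not the hole of~$M$, so $M$ contains an edge~$st$.
Put $W\coloneqq (C\cup I)\setminus\{s,t\}$, and note that $|W|=|C|-1$.
The matchings that contain~$st$ form a copy of~$F(W)$, and the others form~$F(W,\{s,t\})$.

The copy of~$F(W)$ has a Hamilton path starting at~$M$.
This is trivial if $|W|=1$, and otherwise it holds by induction, as $F(W)=F(W-w,\{w\})$ for any $w\in W$.
At the end of this path we replace $st$ by~$th$, where $h\in W$ is the hole.
We arrive at a matching in~$F(W,\{s,t\})$ with hole~$s$.
By induction, we can continue through all of~$F(W,\{s,t\})$ and end at a matching with hole~$t$.

\medskip
{\bf Case~(c): $|\Gamma|\geq 3$.}
We choose a vertex $b\in C$ whose partner in~$M$ has color~$\gamma$.
If $\gamma\in I$, this is the partner of~$\gamma$.
If $\gamma=*$, then the hole of~$M$ lies in~$I$ and $|C|>|I|$, so $M$ has an edge inside~$C$, and we take one of its ends.

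We partition $F(C,I)$ into the following blocks~$F_\beta$, $\beta\in\Gamma$:
\begin{itemize}[topsep=1mm,leftmargin=6mm]
\item For $u\in I$, the block~$F_u$ consists of the matchings that contain~$bu$.
It is a copy of~$F(C-b,I-u)$, and $\Gamma(C-b,I-u)=\Gamma-u$.
\item The block~$F_*$ consists of the matchings in which $b$ is the hole or has its partner in~$C$.
It equals~$F(C-b,I+b)$, and $\Gamma(C-b,I+b)\supseteq I=\Gamma-*$.
If $*\notin\Gamma$, then $|C|<|I|$, so there are no such matchings.
\end{itemize}
Colors will always refer to~$(C,I)$.
Each color other than~$\beta$ has the same meaning in the smaller instance that describes~$F_\beta$.
So for any three distinct $\alpha,\beta,\delta\in\Gamma$, induction gives:
\begin{enumerate}[topsep=1mm,leftmargin=9mm,label=(\roman*)]
\item Every matching of color~$\alpha$ in~$F_\beta$ is the start of a Hamilton path of~$F_\beta$ that ends at a matching of color~$\delta$.
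\end{enumerate}
Moreover, we can pass between blocks as follows:
\begin{enumerate}[topsep=1mm,leftmargin=9mm,label=(\roman*),start=2]
\item Every matching of color~$\delta$ in~$F_\beta$ is adjacent to a matching of color~$\beta$ in~$F_\delta$.
\end{enumerate}
Indeed, the hole~$h$ of such a matching is not~$b$, since $b$ can only be the hole if $\beta=\delta=*$.
Thus $b$ has a partner~$v$ of color~$\beta$.
We replace $bv$ by~$bh$, which is allowed because $b\in C$.
Now the partner of~$b$ has color~$\delta$, and the hole is~$v$.
This proves~(ii).

List the elements of~$\Gamma$ as $\gamma_1,\ldots,\gamma_r$, where $\gamma_1=\gamma$ and $\gamma_r$ is the color of~$M$, and read indices modulo~$r$.
As $r\geq 3$, any three consecutive colors are distinct.
The matching~$M$ lies in~$F_{\gamma_1}$ and has color~$\gamma_0$.
Starting from~$M$, for $i=1,\ldots,r$ we use~(i) to traverse~$F_{\gamma_i}$ from color~$\gamma_{i-1}$ to color~$\gamma_{i+1}$, and if $i<r$ we then use~(ii) to enter~$F_{\gamma_{i+1}}$ with color~$\gamma_i$.
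This is a Hamilton path of~$F(C,I)$, and it ends with color $\gamma_{r+1}=\gamma$.
\end{proof}

\section{Almost-perfect matchings in complete graphs}
\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:hconn}]
We use induction on~$m$.
The flip graph for $m=1$ is a triangle, so let $m\geq 2$, and let $M$ and~$M'$ be distinct matchings of~$K_{2m+1}$.
Take an edge $ab\in M\setminus M'$.
At least one of its ends, say~$b$, is matched in~$M'$, so $bc\in M'$ for some~$c\neq a$.
Put $I\coloneqq\{a,b,c\}$, and let $C$ be the set of the other $2m-2$ vertices.

Suppose first that $m=2$, that $M$ has hole~$c$, and that $M'$ has hole~$a$.
With $(a,b,c)=(1,2,3)$ and $C=\{4,5\}$, we have $M=12|45$ and~$M'=23|45$, where the bar separates the two edges.
Two distinct matchings of~$K_5$ are adjacent if and only if they share an edge, so a Hamilton path from~$M$ to~$M'$ is
\begin{gather*}
12|45,\ \ 13|45,\ \ 13|25,\ \ 13|24,\ \ 24|35,\ \ 12|35,\ \ 14|35,\ \ 14|23,\\
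14|25,\ \ 25|34,\ \ 12|34,\ \ 15|34,\ \ 15|24,\ \ 15|23,\ \ 23|45.
\end{gather*}

In all other cases we may assume that $m\geq 3$ or that $a$ is not the hole of~$M'$, after exchanging $(M,a)$ with~$(M',c)$ if necessary.
Then there is a matching $N\neq M'$ that contains~$bc$ and has hole~$a$, because for $m\geq 3$ there are at least three ways to pair up the vertices of~$C$.
Let $N'$ be the neighbor of~$N$ obtained by replacing $bc$ by~$ac$.
Its hole is~$b$.

A matching has at most one edge inside~$I$.
Hence the flip graph is partitioned into~$F(C,I)$ and the three blocks $F_{ab}$, $F_{ac}$, $F_{bc}$ of matchings that contain $ab$, $ac$, $bc$, respectively.
These three blocks are copies of the flip graph of~$K_{2m-1}$, so they are Hamilton-connected by induction.
We visit the four parts as follows.
\begin{enumerate}[topsep=1mm,leftmargin=9mm,label=(\arabic*)]
\item As $|C|\geq 2$, some vertex $h\in C$ is not the hole of~$M$.
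Traverse~$F_{ab}$ from~$M$ to a matching with hole~$h$.
Replacing $ab$ by~$ah$ leads to a matching in~$F(C,I)$ with hole~$b$.
\item By Lemma~\ref{lem:split}, traverse~$F(C,I)$ from there to a matching with hole~$c$.
In this matching, $a$ has a partner $v\in C$.
Replacing $av$ by~$ac$ leads to a matching in~$F_{ac}$ with hole~$v$.
\item This matching differs from~$N'$, as $v\neq b$.
Traverse~$F_{ac}$ from there to~$N'$, and flip to~$N$.
\item As $N\neq M'$, we can traverse~$F_{bc}$ from~$N$ to~$M'$.
\end{enumerate}
Together, these four paths form a Hamilton path from~$M$ to~$M'$.
\end{proof}

\end{document}
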